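\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,a4wide}
\def\F{\mathbb F}\def\Z{\mathbb Z}
\def\SL{\mathrm{SL}}\def\SU{\mathrm{SU}}\def\GL{\mathrm{GL}}
\def\End{\mathrm{End}}\def\Mod{\mathrm{Mod}}
\def\la{\lambda}\def\La{\Lambda}\def\eps{\varepsilon}
\def\BB{\mathcal B}\def\LL{\mathcal L}\def\RR{\mathcal R}\def\MM{\mathcal M}\def\DD{\mathcal D}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}

\title{Kernels of the finite Jones--Wenzl representations of the braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a finite field, and under mild conditions on the parameters, we prove that the kernel of the Jones--Wenzl representation of the braid group on $n$ strands is normally generated by finitely many braids which do not depend on $n$. By the same method, the kernels of the finite $\mathrm{SO}(3)$ quantum representations of mapping class groups are normally generated in genus $8$, up to one element. We deduce that the value of the Kauffman bracket in a finite field is characterized by finitely many local moves.
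\end{abstract}

\maketitle

\section{Introduction}

Hecke algebras over finite fields provide a large supply of finite quotients of the braid group $B_n$. Two questions arise about such a quotient: which group it is, and which relations define it. This paper is about the second one. We begin with what is known.

The first question has been much studied. The closure of $B_n$ in the unitary Jones--Wenzl representations was found in \cite{FLW}. Over a finite field, when the order of the parameter exceeds $n$, the image was determined by Brunat and Marin for the Temperley--Lieb algebra \cite{BM}, and by Brunat, Magaard and Marin for the Hecke algebra \cite{BMM}. Recently Detcherry, Godfard and Santharoubane \cite{DGS} determined the finite images of the $\mathrm{SO}(3)$ quantum representations of mapping class groups at all unramified primes.

Less is known about relations. Coxeter \cite{Cox} showed that a relation $s_1^d=1$ on an Artin generator, with $d\geq 3$, gives an infinite quotient as soon as $n\geq 6$. Assion \cite{As} and Wajnryb \cite{Wa} found further relations which give finite symplectic and unitary groups for every $n$. Their groups come from the Burau representation and have rank linear in $n$. The ranks of the groups considered here are exponential in $n$. We show that finitely many relations nevertheless define all of them at once.

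We now state the results. Let $\alpha\in\overline{\F}_p^\times$ have order $\ell$, and let $H_n(\alpha)$ be the quotient of the group algebra of $B_n$ by the relations $(s_i+1)(s_i-\alpha)=0$. Fix an integer $k$. A partition $\la$ is \emph{admissible} if it has at most $k$ rows and $\la_1-\la_k\leq \ell-k$. Each admissible $\la\vdash n$ labels a simple $H_n(\alpha)$-module, of dimension $N_\la$ say. The \emph{Jones--Wenzl representation} $\rho_n$ is the direct sum of these modules. It is defined for all $n$, although $H_n(\alpha)$ is not semisimple for $n\geq\ell$. For $k=2$ it is the representation which computes the Jones polynomial at $\alpha$. We set $\F_q=\F_p(\alpha+\alpha^{-1})$ and
\begin{itemize}
\item $G(\la)=\SL_{N_\la}(q)$ if $\alpha\in\F_q$,
\item $G(\la)=\SU_{N_\la}(q)\subset\SL_{N_\la}(q^2)$ otherwise.
\end{itemize}
Let $\BB_n$ be the commutator subgroup of $B_n$, and let $\mathcal N_n=\BB_n\cap\ker\rho_n$.

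\begin{theor}\label{main}
Assume $\ell\geq7$, $\ell\neq10$ and $2\leq k<\ell/2$. Let $m=2k(\ell-k)$ and $n_0=2m+k+1$.
\begin{enumerate}
\item For $n\geq m$ we have $\rho_n(\BB_n)=\prod_\la G(\la)$, the product being over the admissible $\la\vdash n$.
\item For $n\geq n_0$, the group $\mathcal N_n$ is the normal closure of $\mathcal N_{n_0}$ in $B_n$.
\item There is a finite set $X$ of braids such that, for all large $n$, the group $\rho_n(B_n)$ is presented by the braid relations together with $x=1$ for $x\in X$.
\end{enumerate}
\end{theor}

The main assertion is (2). Part (1) is a preliminary step, obtained along the lines of \cite{BM,BMM}. The excluded orders are those of \cite{BMM}.

For mapping class groups the bound is an absolute constant. Let $r\geq7$ be a prime, $\zeta$ a primitive $r$-th root of $1$, and $J$ a maximal ideal of $\Z[\zeta]$ not containing $r$.

\begin{theor}\label{mcg}
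Let $\Sigma$ be a closed oriented surface of genus at least $8$. Let $N\subset\Mod(\Sigma)$ be the kernel of the projective $\mathrm{SO}(3)$ quantum representation of level $r$, reduced modulo $J$. Let $N_0$ be generated by the elements of $N$ which are supported on a subsurface of genus $8$ with one boundary component. Then $N/N_0$ is finite cyclic, and central in $\Mod(\Sigma)/N_0$.
\end{theor}

Our last result concerns links. A \emph{local move} replaces one given framed tangle by another inside a ball. The value of the Jones polynomial of a knot at $\sqrt{-1}$ is equivalent to its Arf invariant, and so is characterized by the pass move \cite{Ka}. Statements of this kind can be delicate, as the failure of the $3$-move conjecture shows \cite{DP}.

\begin{theor}\label{moves}
Let $A\in\overline{\F}_p^\times$ be such that $A^4$ has order $\ell\geq7$, $\ell\neq10$. There is a finite set of local moves such that two framed links have the same Kauffman bracket at $A$ if and only if they are related by a sequence of these moves.
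\end{theor}

The proof is organized as follows. In \S2 we collect generation properties of finite unitary groups. In \S3 we prove a gluing theorem, which recovers the group on $n$ strands from three subgroups involving fewer strands. Its key point is that a block of $k$ strands carries a projection which makes these strands invisible. An operation controlled by this projection involves all the strands, but satisfies, up to central elements, the relations already known on $n-k$ strands. The theorems of Curtis--Tits and Phan then finish the argument. We determine the images in \S4, prove Theorem \ref{main} in \S5, and prove the other two theorems in \S6.

Two ideas are borrowed. Deriving relations from the commutation of elements with disjoint supports is standard for Steinberg groups, see for instance \cite{KM}. Controlled operations are a basic device of quantum circuits \cite{Bar}.

Some questions remain. Our relations and moves are not explicit. We do not treat the self-dual case $2k=\ell$, nor the full non-semisimple Hecke algebra. Finally, the method starts from a known image, so it does not decide whether $B_n$ embeds in the generic Hecke algebra.

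\section{Preliminaries on finite unitary groups}

We treat the linear and unitary cases together. Let $q\geq5$, and let $K$ be either $\F_{q^2}$ or $\F_q\times\F_q$, with its nontrivial $\F_q$-automorphism $x\mapsto\bar x$. A \emph{hermitian space} is a free $K$-module $V$ of finite rank $N$ with a nondegenerate hermitian form. The group $\SU(V)$ is $\SU_N(q)$ in the first case and $\SL_N(q)$ in the second.

A \emph{$*$-algebra} is a finite product $\La=\prod_t\End_K(V_t)$, where the $V_t$ are hermitian spaces, endowed with the adjoint involution. We call the $V_t$ its \emph{blocks} and set $S(\La)=\prod_t\SU(V_t)$. By a subalgebra we mean a $*$-algebra contained in $\La$, with the same unit and involution.

A \emph{projection} is an element $\eps=\eps^2=\eps^*$. We say that $\eps$ has rank at least (at most, exactly) $d$ in $\La$ if this is so for $\eps V_t$ for \emph{every} $t$. A lower bound on the rank in a subalgebra remains valid in $\La$. If $\eps$ has rank at least $1$, then $\La\eps\La=\La$. An element $g$ is \emph{supported on} $\eps$ if $g-1\in\eps\La\eps$. The elements of $S(\La)$ supported on $\eps$ form a group $S(\La,\eps)\simeq S(\eps\La\eps)$, which commutes with $S(\La,1-\eps)$.

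We use the following standard facts (see \cite{GLS}). Hermitian spaces have orthonormal bases. Hence a projection $\eps$ is conjugate under $S(\La)$ to a subprojection of $\eta$ whenever the ranks allow it. For $N\geq2$, the group $\SU(V)$ is quasisimple. It is generated by the groups $\SU(Kv_i+Kv_{i+1})$, for any orthonormal basis $v_1,\dots,v_N$. For $N\geq7$ its Schur multiplier is trivial.

\begin{theor}[Curtis--Tits {\cite[\S2.9]{GLS}}, Phan \cite{BS}]\label{ctp}
For $N\geq4$, the group $\SU(V)$ is the universal completion of the amalgam formed by the subgroups $\SU(Kv_i+Kv_{i+1})$ and the subgroups generated by any two of them.
\end{theor}

For a ring automorphism $\gamma$ of $K$, we write $V^\gamma$ for the twist of a representation $V$ by $\gamma$. When $K=\F_q\times\F_q$, these twists include the duality of $\SL_N(q)$.

\begin{lemma}\label{span}
If all blocks of $\La$ have rank at least $3$, then $S(\La)$ spans $\La$ additively. In particular, if $V$ has rank at least $3$ and $V^\gamma\simeq V$ as $\SU(V)$-modules, then $\gamma=1$.
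\end{lemma}
\begin{proof}
The span is a ring. Work in an orthonormal basis of one block, and take $x\neq1$ with $x\bar x=1$. The product of $\mathrm{diag}(x,\bar x,1,\dots)-1$ and $\mathrm{diag}(x,1,\bar x,1,\dots)-1$ is $(x-1)^2E_{11}$, and some power of it is $E_{11}$. The span therefore contains $yE_{11}$ whenever $y\bar y=1$. These $y$ generate the ring $K$, because $q\geq5$. Multiplying by monomial matrices gives the whole matrix algebra. For the last assertion, $\gamma$ fixes all traces, and these span $K$.
\end{proof}

\begin{lemma}\label{goursat}
Assume that all blocks of $\La$ have rank at least $3$. Let $G\subset S(\La)$ be perfect and map onto each $\SU(V_t)$. If the $G$-module $V_t$ is not isomorphic to a twist of another block, then $\SU(V_t)\subset G$.
\end{lemma}
\begin{proof}
Suppose that $G$ does not map onto $\SU(V_t)\times\SU(V_{t'})$, where $t'\neq t$. By Goursat's lemma its image in the product of the two simple quotients is the graph of an isomorphism. Such an isomorphism is induced by a semilinear bijection. Since $G$ has no nontrivial character, $V_t$ is then a twist of $V_{t'}$, a contradiction. Thus, for each $t'\neq t$, the kernel of $G$ on $V_{t'}$ maps onto $\SU(V_t)$. The iterated commutator of these kernels is $\SU(V_t)$.
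\end{proof}

\begin{prop}\label{gen}
Let $\MM\subset\La$ be a subalgebra, and let $\eta\leq\eps$ be projections of $\MM$. Assume that $\eps$ has rank at least $5$ and $\eps-\eta$ has rank at least $2$ in $\MM$. Let $Y$ be a set of unitary elements of $\La$ supported on $\eta$, such that $\MM$ and $Y$ generate the algebra $\La$. Then every subgroup $H\subset S(\La)$ which contains $S(\MM,\eps)$ and is normalized by $Y$ contains $S(\La,\eps)$.
\end{prop}
\begin{proof}
A hermitian plane has a basis of isotropic vectors. We can therefore write $\eps=f+f^*+\tau$ with orthogonal idempotents of $\MM$, where $f+f^*$ has rank $2$ and $\tau\geq\eta$ is a projection of rank at least $3$. Consider the elements
$$u(a,z)=1+a-a^*+z,\qquad a\in f\La\tau,\quad z\in f\La f^*,\quad z+z^*+aa^*=0.$$
They satisfy $u(a,z)u(b,w)=u(a+b,z+w-ab^*)$. They form a group $U$, which is the product over $t$ of the unipotent radicals of the stabilizers of $fV_t$ in $\SU(\eps V_t)$. Fix $\kappa\in K$ with $\kappa+\bar\kappa=1$.

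Let $P$ be the additive group of those $a$ for which some $u(a,z)$ lies in $H$. Taking $z=-\kappa aa^*$ shows that $P\supset f\MM\tau$. If $g$ is unitary and supported on $\tau$, then $g^{-1}u(a,z)g=u(ag,z)$. So $P$ is stable under right multiplication by $Y$ and by $S(\MM,\tau)$, hence by $\tau\MM\tau$ (Lemma \ref{span}).

For $y\in Y$ we have $y-1=\tau(y-1)\tau$. It follows that $\tau\La\tau$ is generated by $\tau\MM\tau$ and the elements $y-1$. Therefore $P\supset f\MM\tau\La\tau$, and this equals $f\La\tau$ because $\MM\tau\MM=\MM$.

Taking commutators, $H$ contains $u(0,ba^*-ab^*)$ for all $a,b\in f\La\tau$. The products $ba^*$ span $f\La f^*$, and any $z=-z^*$ equals $\kappa z-(\kappa z)^*$. Hence $H$ contains all the $u(0,z)$, and $U\subset H$. The same holds with $f$ and $f^*$ exchanged. Two opposite unipotent radicals generate $\SU(\eps V_t)$, and the claim follows.
\end{proof}

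\begin{cor}\label{corgen}
Let $\La$ be generated by subalgebras $\mathcal A_i$ containing $\MM$, and let $\eps$ be a projection of rank at least $5$ in $\MM$. Then the groups $S(\mathcal A_i,\eps)$ generate $S(\La,\eps)$.
\end{cor}
\begin{proof}
Choose $\eta\leq\eps$ in $\MM$ with $\eps-\eta$ of rank $2$, and let $Y=\bigcup_iS(\mathcal A_i,\eta)$. We have $\mathcal A_i=\MM(\eta\mathcal A_i\eta)\MM$. So $\MM$ and $Y$ generate $\La$ by Lemma \ref{span}, and Proposition \ref{gen} applies.
\end{proof}

\section{The gluing theorem}

Suppose given subalgebras $\La_T\subset\La$ for $T\subset\{1,\dots,5\}$, increasing with $T$. One should think of five consecutive groups of strands. We abbreviate
$$\LL=\La_{1234},\qquad\RR=\La_{2345},\qquad\MM=\La_{234},\qquad\DD=\La_{1245},$$
and we make the following assumptions.
\begin{enumerate}
\item[(H1)] $\La_{12}$ commutes with $\La_{45}$, and $\La_3$ commutes with $\DD$.
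\item[(H2)] $\LL$ is generated by $\La_{12}$ and $\MM$; $\RR$ is generated by $\MM$ and $\La_{45}$; and $\La$ is generated by $\LL$ and $\RR$.
\item[(H3)] All blocks of $\La_2$ and of $\La_4$ have rank at least $7$.
\item[(H4)] There is a projection $\pi\in\La_3$, of rank at least $1$ in $\MM$, such that $\pi\LL\pi=\La_{124}\pi$ and $\pi\RR\pi=\La_{245}\pi$, and such that $x\mapsto x\pi$ is injective on $\DD$.
\end{enumerate}

\begin{theor}\label{glue}
Let $\theta:\Gamma\to S(\La)$ be a group homomorphism. Suppose that $\theta$ has homomorphic sections over $S(\LL)$, $S(\RR)$ and $S(\DD)$, which agree pairwise on $S(\MM)$, $S(\La_{124})$ and $S(\La_{245})$. Suppose also that the images of the first two generate $\Gamma$. Then $\theta$ is an isomorphism.
\end{theor}

We use the sections to regard these groups as subgroups of $\Gamma$. For a projection $\eps\in\MM$ we set
$$\Gamma(\eps)=\langle S(\LL,\eps),S(\RR,\eps)\rangle\subset\Gamma .$$
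By Corollary \ref{corgen}, $\theta(\Gamma(\eps))=S(\La,\eps)$ if $\eps$ has rank at least $5$ in $\MM$.

Every block of $\MM$ is a sum of tensor products of a block of $\La_2$ and a block of $\La_4$, and so is its image under $\pi$. In particular $\pi$ has rank at least $49$ in $\MM$. The same remark gives the rank conditions needed in the next proof.

\begin{lemma}\label{support}
For every projection $\eps\in\MM$, the groups $\Gamma(\eps)$ and $\Gamma(1-\eps)$ commute.
\end{lemma}
\begin{proof}
It is enough to show that $S(\LL,\eps)$ commutes with $S(\RR,1-\eps)$ for every $\eps$. Choose projections $\nu_2\in\La_2$ and $\nu_4\in\La_4$ of rank $3$ in these algebras, and let $Z=S(\La_{45},\nu_4)$.

We first show that $Z$ commutes with $S(\LL,1-\nu_4)$. Let $H$ be the centralizer of $Z$ in this group. Computing in $S(\RR)$, we see that $H\supset S(\MM,1-\nu_4)$. Computing in $S(\DD)$, we see that every $g\in S(\La_{12},\nu_2)$ commutes with $Z$. As $g$ also commutes with $\nu_4$, it normalizes $H$. It acts on $H$ in the same way as the unitary element
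$$y_g=1+(g-1)(1-\nu_4),$$
which is supported on $\nu_2(1-\nu_4)$.

By Lemma \ref{span}, the algebra generated by $\MM$ and the $y_g$ contains $\nu_2\La_{12}\nu_2(1-\nu_4)$. Since $1\in\La_4(1-\nu_4)\La_4$ and $\La_4$ commutes with $\La_{12}$, it contains $\nu_2\La_{12}\nu_2$. Since $1\in\La_2\nu_2\La_2$, it contains $\La_{12}$, and so it equals $\LL$. Proposition \ref{gen}, applied in $\LL$ to $\nu_2(1-\nu_4)\leq1-\nu_4$, gives $H=S(\LL,1-\nu_4)$.

Next let $\eta\leq1-\nu_4$ be a projection of rank at most $2$ in $\MM$. The centralizer of $S(\LL,\eta)$ in $S(\RR)$ contains $Z$, by what we just proved. It also contains $S(\MM,1-\eta)$, by a computation in $S(\LL)$. As above, $\MM$ and $Z$ generate $\RR$. Proposition \ref{gen}, applied in $\RR$ to $\nu_4\leq1-\eta$ with $Y=Z$, shows that
$$[S(\LL,\eta),S(\RR,1-\eta)]=1 .$$
Conjugating by $S(\MM)$, we get this relation for every projection $\eta$ of rank at most $2$ in $\MM$.

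Finally, write $\eps$ as an orthogonal sum of minimal projections of $\MM$, and choose orthonormal bases of the blocks of $\eps\LL\eps$ adapted to this sum. We see that $S(\LL,\eps)$ is generated by groups $S(\LL,\eta)$ with $\eta\leq\eps$ of rank at most $2$ in $\MM$. Each of them commutes with $S(\RR,1-\eta)$, which contains $S(\RR,1-\eps)$.
\end{proof}

\begin{lemma}\label{control}
The map $\theta$ is injective on $\Gamma(\pi)$.
\end{lemma}
\begin{proof}
For $g\in S(\La_{124})$, set
$$g'=g\pi+(1-\pi),\qquad g''=\pi+g(1-\pi).$$
Then $g=g'g''$. Both maps are homomorphisms, and $S(\La_{124})$ is perfect, so $g'\in S(\LL,\pi)$ and $g''\in S(\LL,1-\pi)$. By (H4), every element of $S(\LL,\pi)$ has the form $g'$. We do the same for $S(\La_{245})$ inside $S(\RR)$.

The maps $g\mapsto g,g',g''$ extend to homomorphisms $\psi,\psi',\psi''$ from the free product $S(\La_{124})*S(\La_{245})$ to $\Gamma$. The image of $\psi$ lies in $S(\DD)$. The image of $\psi'$ is $\Gamma(\pi)$, and that of $\psi''$ lies in $\Gamma(1-\pi)$. By Lemma \ref{support} we have $\psi(w)=\psi'(w)\psi''(w)$ for all $w$.

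Suppose that $\theta\psi'(w)=1$. This means that $\theta\psi(w)\,\pi=\pi$, so $\theta\psi(w)=1$ by (H4). As $\theta$ is injective on $S(\DD)$, we get $\psi(w)=1$. Thus $\psi'(w)=\psi''(w)^{-1}$ lies in $\Gamma(1-\pi)$, and so it commutes with $\Gamma(\pi)$.

Therefore $\Gamma(\pi)$ is a central extension of $S(\La,\pi)$. It is perfect, being generated by perfect groups. The group $S(\La,\pi)$ is a product of groups $\SU(V)$ with $V$ of rank at least $49$, so its Schur multiplier is trivial. The extension is thus an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Write $1=\sum_a\eps_a$ with orthogonal minimal projections of $\MM$, and fix a partial sum $\omega$ of rank $5$ in $\MM$. Call a partial sum \emph{small} if it consists of $\omega$ and at most four other terms. A small $\eps$ is conjugate under $S(\MM)$ to a subprojection of $\pi$. So, by Lemma \ref{control},
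\begin{equation}\label{small}
\theta:\Gamma(\eps)\to S(\La,\eps)\ \text{ is an isomorphism for every small }\eps.
\end{equation}

Choose ordered orthonormal bases of the blocks of $\La$, each vector lying in the image of some $\eps_a$. For a set $E$ of at most four basis vectors, let $\eps_E$ be the least small projection which fixes them. If $v,w$ are distinct basis vectors of the same block, let $\Gamma_{vw}$ be the lift of $\SU(Kv+Kw)$ to $\Gamma(\eps_{\{v,w\}})$. Any two of these lifts lie in a common $\Gamma(\eps_E)$, so $\theta$ is injective on the group which they generate. In particular, lifts belonging to different blocks commute.

By Theorem \ref{ctp}, there is a homomorphism $s:S(\La)\to\Gamma$ with $\theta s=\mathrm{id}$, whose image contains $\Gamma_{vw}$ for all consecutive $v,w$. By \eqref{small} we have $\Gamma_{uw}\subset\langle\Gamma_{uv},\Gamma_{vw}\rangle$ for distinct $u,v,w$ in one block. Hence the image of $s$ contains all the $\Gamma_{vw}$. By \eqref{small} again, it contains $\Gamma(\eps)$ for every small $\eps$.

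Using bases of the blocks of $\LL$ adapted to the $\eps_a$, we see that the groups $S(\LL,\eps)$ with $\eps$ small generate $S(\LL)$. The same holds for $\RR$. Thus $s$ is surjective, and $\theta$ is its inverse.
\end{proof}

\section{The Jones--Wenzl representations and their images}

We keep the assumptions of Theorem \ref{main}. Let $e_i=(\alpha-s_i)/(\alpha+1)$, which is an idempotent. The simple module labelled by an admissible $\la$ has a basis indexed by the standard tableaux all of whose intermediate shapes are admissible. We need the following facts, from \cite{We,GW}. They are stated there over $\mathbb C$. The formulas only require the quantum integers $[d]$ with $0<d<\ell$ to be invertible, so they hold in our setting.
\begin{enumerate}
\item[(W1)] These modules are absolutely simple and pairwise non-isomorphic. The restriction of the module $\la$ to $B_{n-1}$ is the direct sum of the modules $\mu$, for the admissible $\mu$ obtained by removing one box from $\la$.
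\item[(W2)] The $e_i$ act by matrices over $\F_q$. They are self-adjoint for a nondegenerate symmetric form in which the tableaux are orthogonal.
\item[(W3)] Let $\pi$ be the antisymmetrizer on the last $k$ strands. Its image in the module $\la$ is the $B_{n-k}$-module $\la-(1^k)$ if $\la_k\geq1$, and is zero otherwise.
\end{enumerate}

Let $K=\F_q[x]/(x^2-(\alpha+\alpha^{-1})x+1)$, so that $\bar x=x^{-1}$. Since $\ell$ divides $q-1$ or $q+1$, we have $q\geq7$. By (W2), extension of scalars gives hermitian spaces $V_\la$, on which $s_i$ acts by the unitary operator $x-(1+x)e_i$. Specializing $x$ to $\alpha$ identifies this action with $\rho_n$, and $\SU(V_\la)$ with $G(\la)$. The $K$-span of $\rho_n(B_n)$ is the $*$-algebra
$$\La(n)=\prod_\la\End_K(V_\la).$$
By (W1), $\La(n-1)$ is a subalgebra of $\La(n)$.

We say that $\la$ \emph{descends} from $\mu$ if it is obtained from $\mu$ by adding boxes one at a time through admissible shapes.

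\begin{lemma}\label{descend}
For $n\geq m$, every admissible $\la\vdash n$ descends from every partition contained in the rectangle $((\ell-k)^k)$. In particular $\la_k\geq1$, and $\la$ descends from $(k+1,2)$ and from $(4,4)$, so that $N_\la\geq14$.
\end{lemma}
\begin{proof}
From $n\leq k\la_k+(k-1)(\ell-k)$ we get $\la_k\geq\ell-k$. All shapes inside the rectangle are admissible. Starting from the rectangle, add full columns until the width is $\la_k$, and then add the remaining boxes. For the last assertions, note that $\ell-k\geq\max(k+1,4)$.
\end{proof}

\begin{prop}\label{image}
For $n\geq m$ we have $\rho_n(\BB_n)=S(\La(n))$.
\end{prop}
\begin{proof}
Call $\la\vdash n$ \emph{good} if $\rho_n(\BB_n)$ contains the direct factor $\SU(V_\la)$. We start from the main theorem of \cite{BMM}, for $n<\ell$. It implies that, if $\la$ is neither a hook nor equal to its transpose $\la'$, then the image of $\BB_n$ in $H_n(\alpha)^\times$ has a factor $G(\la)$ which acts only on the modules $\la$ and $\la'$. Now $k+3<\ell$, and the transpose of $(k+1,2)$ is not admissible. So $(k+1,2)$ is good.

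By Lemma \ref{descend}, it remains to show the following. Let $\mu\vdash n-1$ be good and descend from $(k+1,2)$. Then every admissible $\la$ obtained by adding a box to $\mu$ is good. We call these $\la$ the children of $\mu$. Note that $N_\mu\geq5$, and that $\BB_n$ is perfect since $n\geq5$.

The children are absolutely irreducible and pairwise non-isomorphic under $\BB_n$. Indeed, $c=e_1(1-e_3)$ is a spectral idempotent of $s_1s_3^{-1}$, and $s_1c=cs_1=-c$. Since $B_n=\BB_n\langle s_1\rangle$, the span of $\BB_n$ contains the two-sided ideal generated by $c$. Moreover $c$ is nonzero on every child, because it is nonzero on $(3,1)$.

The action of $B_n$ on a child $\la$ is primitive. For if $s_i$ moved a block of imprimitivity containing $v\neq0$, then $s_i^2v=(\alpha-1)s_iv+\alpha v$ would lie in no block. Let $G$ be generated by the transvections in the image of $\BB_n$ in $\SL_{N_\la}(\F_p(\alpha))$. This group is normalized by $B_n$, so the module is $G$-isotypic over $\overline{\F}_p$. It contains $G(\mu)$, acting naturally on a summand and trivially on a complement. In particular it contains a transvection, and so it is absolutely irreducible.

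We apply the classification of irreducible groups generated by transvections \cite[Theorem II]{Kan}. In dimension at least $5$, such a group is a special linear or special unitary group over a subfield, unless it preserves a nondegenerate bilinear form, or is defined over $\F_4$, or is a monomial extension of a diagonal group of odd order by the symmetric group. In the monomial case the diagonal subgroup is characteristic, which contradicts the primitivity of $B_n$. Lemma \ref{span}, applied to $G(\mu)$, excludes proper subfields and bilinear forms. It also excludes hermitian forms when $\alpha\in\F_q$. Hence $G=G(\la)$.

Suppose that two children satisfy $V_{\la}\simeq V_{\tilde\la}^{\gamma}$ as $\BB_n$-modules. Restricting to $\SU(V_\mu)$ gives $\gamma=1$, and then $\la=\tilde\la$. By Lemma \ref{goursat}, $\BB_n$ maps onto the product of the $\SU(V_\la)$ over the children. The normal closure of $\SU(V_\mu)$ in $\rho_n(\BB_n)$ maps onto this product too, and it acts trivially on all other blocks. So every child is good.
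\end{proof}

\section{Proof of the main theorem}

Part (1) is Proposition \ref{image}. For (2), it is enough to show that $\mathcal N_n$ equals the normal closure $\mathcal N'$ of $\mathcal N_{n-1}$ in $B_n$, for every $n>n_0$. Clearly $\mathcal N'\subset\mathcal N_n$.

Place the $n$ punctures in convex position. Divide them into five consecutive groups, of sizes
$$1,\quad m,\quad k,\quad n-m-k-2,\quad 1.$$
The fourth size is at least $m$. For $T\subset\{1,\dots,5\}$, let $B_T$ be the group of braids supported near the convex hull of the corresponding punctures. Let $\BB_T$ be its commutator subgroup, and let $\La_T\subset\La(n)$ be the span of its image. If $T$ accounts for $j$ punctures, then $B_T$ is conjugate to $B_j$ and $\La_T\simeq\La(j)$.

We check the assumptions of \S3. Braids with disjoint supports commute, which gives (H1). Condition (H2) is clear on the Artin generators, and (H3) follows from Lemma \ref{descend}. For (H4), let $\pi$ be the antisymmetrizer of the third group. After conjugating this group to the last position, (W3) shows that $x\mapsto x\pi$ is an isomorphism $\La_T\to\pi\La_{T\cup\{3\}}\pi$ whenever $3\notin T$. By (W3) and Lemma \ref{descend}, $\pi$ is nonzero on each block of $\MM$.

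Let $\Gamma=\BB_n/\mathcal N'$, and let $\theta:\Gamma\to S(\La(n))$ be induced by $\rho_n$. Let $T$ be one of $1234$, $2345$, $1245$, $234$, $124$, $245$. Then $\BB_T\cap\ker\rho_n$ is conjugate to a subgroup of $\mathcal N_{n-1}$. So $\BB_T\to\Gamma$ factors through $\rho_n(\BB_T)$, which is $S(\La_T)$ by Proposition \ref{image}. This provides the compatible sections.

Finally, the group generated by $\BB_{1234}$ and $\BB_{2345}$ is normalized by $s_2$ and contains all the $s_is_2^{-1}$. It is therefore $\BB_n$. By Theorem \ref{glue}, $\theta$ is an isomorphism, which proves (2).

For (3), consider the exponent sums of the elements of $\ker\rho_n$. They form an increasing sequence of subgroups of $\Z$, which is constant from some $n_1\geq n_0$ on. Together with (2), this shows that $\ker\rho_n$ is the normal closure of $\ker\rho_{n_1}$ for all $n\geq n_1$. The group $\ker\rho_{n_1}$ has finite index in $B_{n_1}$, so it has a finite generating set $X$. \qed

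\section{Mapping class groups and local moves}

\subsection*{Proof of Theorem \ref{mcg}}
Let $K=\Z[\zeta]/(J\cap\bar J)$. This ring is of the kind considered in \S2, with $q\geq r-1$. Let $\Sigma_g$ be a surface of genus $g$ with one boundary component. For each color $c\in\{0,2,\dots,r-3\}$, the $\mathrm{SO}(3)$ theory gives a hermitian space $V_{g,c}$ over $K$, with a projective unitary action of $\Mod(\Sigma_g)$. We use the following facts from \cite{BHMV}, recalled in \cite[\S2]{DGS}.
\begin{itemize}
\item Cutting along a curve splits the space of a surface as an orthogonal sum over the colors $c$ of that curve. Disjoint unions give tensor products, and a boundary component of color $0$ can be capped off.
\item Up to a common scalar, the twist about the curve acts on the summand $c$ by a scalar $\vartheta_c$. We have $\vartheta_0=1$, and $\vartheta_c$ has order $r$ for $c\neq0$.
\item The spaces of connected surfaces of positive genus are nonzero. The rank of $V_{1,c}$ is $(r-1-c)/2$, and that of $V_{2,0}$ is $(r^3-r)/24\geq14$.
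\end{itemize}

Set $\La(g)=\prod_c\End_K(V_{g,c})$. By the first and third facts, a subsurface $\Sigma_h\subset\Sigma_g$ makes $\La(h)$ a subalgebra of $\La(g)$. For $g\geq3$ the group $\Mod(\Sigma_g)$ is perfect, and we let $M_g$ be its universal central extension. The projective actions lift uniquely to a homomorphism $\rho:M_g\to S(\La(g))$. By uniqueness, these lifts are compatible with subsurfaces. The surjectivity theorem of \cite{DGS} states that $M_g$ maps onto the simple quotient of each $\SU(V_{g,c})$, for $g\geq3$. It therefore maps onto each $\SU(V_{g,c})$.

We claim that $\rho$ is onto $S(\La(g))$ for $g\geq4$. First let $g\geq3$, and let $a,b$ be nonseparating curves which bound a pair of pants together with $\partial\Sigma_g$. Let $t\in M_g$ lift the product of twists $T_aT_b^{-1}$. This element is scalar on $V_{g,0}$. For $c\neq0$ it is not scalar on $V_{g,c}$, because $(a,b)$ can be colored both by $(0,c)$ and by two equal colors. By Lemma \ref{goursat}, $\rho(M_g)$ contains the factor $\SU(V_{g,0})$. Now let $g\geq4$. The group $\SU(V_{g-1,0})\subset\rho(M_g)$ has exactly $(r-1-c)/2$ nontrivial constituents on $V_{g,c}$. So no block is a twist of another, and Lemma \ref{goursat} proves the claim.

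Let $g\geq9$. View $\Sigma_g$ as a disc with $g$ handles in convex position, divided into five consecutive groups of sizes $1,3,1,g-6,1$. As in \S5, we get subsurfaces $\Sigma_T$ and subalgebras $\La_T$. Condition (H1) holds by disjointness. Condition (H3) holds because $V_{h,c}\supset V_{2,0}\otimes V_{h-2,c}$ for $h\geq3$. For (H4), take for $\pi$ a minimal projection in the block $V_{1,0}$ of the middle handle; its image in $V_{h+1,c}$ is $V_{h,c}$.

The group $\Mod(\Sigma_g)$ is generated by twists, each supported on two consecutive handles \cite{FM}. Hence it is generated by the groups of two overlapping intervals of handles which cover all the handles. If both have genus at least $3$, the same holds for the universal central extensions, since these are perfect. With the claim and Lemma \ref{span}, this gives (H2) and the generation assumption of Theorem \ref{glue}.

We apply that theorem to the quotient of $M_g$ by the normal closure of the kernel in genus $g-1$, exactly as in \S5. By induction, $\ker\rho$ is normally generated by the image of the kernel in genus $8$.

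Now let $\Sigma$ be obtained by capping off $\Sigma_g$, where $g\geq8$. Its space is $V_{g,0}$. We have shown that the surjection $M_g\to\Mod(\Sigma)/N_0$ factors through $S(\La(g))$. It kills $t$, whose normal closure in $S(\La(g))$ contains $\SU(V_{g,c})$ for all $c\neq0$. So it factors through $\SU(V_{g,0})$, and $N/N_0$ is the image of the center of this group. \qed

\subsection*{Proof of Theorem \ref{moves}}
Take $k=2$ and $\alpha=A^4$. The Kauffman bracket sends a crossing to $A^{-3}s_i$ in the Temperley--Lieb algebra, and the scalar disappears on $\BB_n$. The kernel of $\rho_n$ on this algebra is the radical of the Markov trace \cite{We}. So elements with the same image under $\rho_n$ have the same bracket in every closure.

We begin with the following finite set of moves, all of which preserve the bracket.
\begin{enumerate}
\item[(a)] Replace a braid by the trivial braid, when it belongs to a fixed finite generating set of $\mathcal N_{n_0}$. Such a set exists because $\BB_{n_0}$ is finitely generated and $\mathcal N_{n_0}$ has finite index in it.
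\item[(b)] For each $g\in S(\La(m+1),1-e_1)$, choose $h\in\BB_{m+1}$ with image $g$. Erase $h$ when its first two strands are joined by a cup just below it. We also allow the reflection of this move in a horizontal plane. The bracket is preserved because $ge_1=e_1=e_1g^{-1}$.
\item[(c)] Erase $d$ equal curls on a strand, or $d$ split zero-framed unknots. Here $d\geq1$ is fixed, with $(-A^3)^d=(-A^2-A^{-2})^d=1$.
\end{enumerate}
Write $\sim$ for the equivalence which they generate. It is enough to show that there are finitely many classes of links. We can then choose representatives, and add one move for each pair of representatives with the same bracket.

Let $n>n_0$ be even. Let $C$ be the tangle made of $n/2$ adjacent cups, and $C^*$ its reflection. By (W3), $e_1e_3\cdots e_{n-1}$ is the projection onto a line $Kv$ in $V=V_{(n/2,n/2)}$.

\begin{lemma}\label{stab}
If $h\in\BB_n$ fixes $v$, then $hC\sim C$ and $C^*h\sim C^*$.
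\end{lemma}
\begin{proof}
The $h\in\BB_n$ with $hC\sim C$ form a group. It contains $\mathcal N_n$ by (a) and Theorem \ref{main}, so it is the preimage of a subgroup $H\subset S(\La(n))$.

For $j>m$, let $\mathcal A_j$ be the algebra of the punctures $1,\dots,m,j$. These algebras contain $\La(m)$ and generate $\La(n)$. By (b), $H$ contains each $S(\mathcal A_j,1-e_1)$. The projection $1-e_1$ has rank $9$ on $V_{(4,4)}$, hence rank at least $9$ in $\La(m)$. By Corollary \ref{corgen}, $H\supset S(\La(n),1-e_1)$. The braids which permute the cups of $C$ normalize $H$, so $H\supset S(\La(n),1-e_i)$ for every odd $i$.

Choose orthonormal bases of the blocks which diagonalize all these $e_i$. Every basis vector outside $Kv$ is killed by one of them. Let $u,w$ be two such vectors of the same block, killed by $e_i$ and $e_j$ respectively. Every block descends from the partition $(4)$, so some basis vector $u'$ of this block is killed by both $e_i$ and $e_j$. Then $H$ contains $\SU(Ku+Ku')$ and $\SU(Ku'+Kw)$, hence $\SU(Ku+Kw)$. These groups generate the stabilizer of $v$ in $S(\La(n))$. This proves the first assertion. The second follows by reflecting $h^{-1}C\sim C$.
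\end{proof}

Every nonempty framed link is a plat closure $C^*\beta C$, with $\beta\in B_n$ and $n$ even. Suppose $n>n_0$, and write $\beta=\beta_0s_1^j$ with $\beta_0\in\BB_n$. Let $V'=e_{n-1}V$. This space contains $v$, and $\BB_{n-2}$ acts on it as $\SU(V')$.

The component of $\beta_0v$ orthogonal to $v$ lies in a nondegenerate plane of $v^\perp$. The group $\SU(v^\perp)$ can move this plane into $V'$. By Proposition \ref{image}, there is thus $h_1\in\BB_n$ fixing $v$ with $h_1^{-1}\beta_0v\in V'$. This vector has the same norm as $v$, so it equals $\beta_0'v$ for some $\beta_0'\in\BB_{n-2}$.

Set $\beta'=\beta_0's_1^j$ and $h_2=(h_1\beta')^{-1}\beta$. Then $h_2\in\BB_n$, and $h_2$ fixes $v$ because $s_1v=-v$. By Lemma \ref{stab},
$$C^*\beta C=C^*h_1\beta'h_2C\sim C^*\beta'C .$$
The right-hand side is a plat on $n-2$ strands together with a split unknot.

Repeating this, and adding split unknots by (c) if $n$ is too small, we reach a plat on $n_0+1$ strands together with fewer than $d$ split unknots. The class of such a plat depends only on $\rho_{n_0+1}(\beta_0)$ and on $j$ modulo $d$. There are therefore finitely many classes. \qed

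\end{document}
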